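\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{^{-1}}
\newcommand{\td}{^{\otimes d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PBd}{\mathcal{P}_{Q,q}^d}
\newcommand{\SB}{S^B_{Q,q}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Two-parameter quantum polynomial functors and representability without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buciumas and Ko which identifies two-parameter quantum polynomial functors of degree $d$ with modules over the type B Schur algebra $\SB(n;d)$. The proof consists of one substitution rule on pure tensors and its transpose. It treats odd and even $n$ together and uses no structure theory of the Hecke algebra. For even $n$, it replaces genericity of the parameters by the nonvanishing of one explicit product. We also show that the resulting hypotheses are necessary.
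\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A strict polynomial functor of degree $d$ is determined by its value on one sufficiently large vector space, regarded as a module over the Schur algebra. This representability theorem is due to Friedlander and Suslin~\cite{FS}, and Hong and Yacobi~\cite{HY} proved it for quantum polynomial functors of type A.

In~\cite{BK}, Buciumas and Ko introduce a two-parameter category $\PBd$, built from the action of the type B Hecke algebra $\cH=\cH^B_{Q,q}(d)$ on the tensor spaces $V_n\td$. Their main theorem~\cite[Theorems 3.10 and 3.14]{BK} says that $\PBd$ is equivalent to the category of finite dimensional modules over
\[
\SB(n;d)=\End_{\cH}(V_n\td),
\]
provided that $n\geq 2d$ and that either $n$ is odd or $Q,q$ are generic. Through the Schur--Weyl duality of Bao, Wang and Watanabe~\cite{BWW}, this theorem links polynomial functors to quantum symmetric pairs. In the present paper we prove it by a direct computation. The further constructions of~\cite{BK} (the cylinder twist, composition and Schur functors) are not our subject.

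The content of the theorem is that every $V_m\td$ is a summand of a direct sum of copies of $V_n\td$. For odd $n$, this is shown in~\cite{BK} by relabeling permutation modules; Munasinghe and Webster~\cite[\S 2.2]{MW} compare Schur algebras of equal parity in the same way. Relabeling does not suffice when $m$ is odd and $n$ is even, since the middle basis vector $v_0\in V_m$ has no counterpart in $V_n$. Here Buciumas and Ko embed each permutation module by sending its generator to a sum over cosets, and they split the embedding by the semisimplicity of $\cH$. A separate lemma deals with $n=2d$.

The other routes known to us also rest on structure theory. One can skip the embeddings by noting that $V_n\td$ contains the regular module (see~\cite[\S 3.1]{MW}), and then semisimplicity, which comes from the work of Dipper and James~\cite{DJ}, carries the whole argument. One can also reduce to type A by the isomorphism theorem of Lai, Nakano and Xiang~\cite[Theorem 3.1.1]{LNX}. This too builds on~\cite{DJ}, and it assumes that $f_d=\prod_{i=1-d}^{d-1}(Q^{-2}+q^{2i})$ is nonzero.

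Our idea is to give each \emph{occurrence} of $v_0$ its own counterpart. In a basis tensor, we replace the $j$-th occurrence of $v_0$ by
\[
z_j=v_{1/2}+Q\inv q^{1-j}v_{-1/2}.
\]
This substitution commutes with the Hecke generators, by a check on at most two tensor factors. It also sends distinct basis tensors to orthogonal tensors. Its transpose is therefore a left inverse up to a scalar, and the scalar is a factor of
\[
g_d=\prod_{j=1}^{d}(1+Q^{-2}q^{2-2j}).
\]
This proves the theorem for even $n\geq 2d$, over any field, whenever $g_d\neq0$. The same argument with $z_j=v_0$ proves it for odd $n$. We need no semisimplicity, no basis of $\cH$, no coset representatives and no special treatment of $n=2d$.

The proof is Lemma~\ref{lem:z}, Proposition~\ref{prop:sub} and Theorem~\ref{thm:main}. Section~\ref{sec:converse} is a supplement, in which we show that no equivalence exists if $n<2d$, or if $n$ is even and $g_d=0$. We have not found this exact criterion in the literature. The closest statement we know is~\cite[Theorem B]{MW}, which decides for $n\geq 2d$ when $\SB(n;d)$ is Morita equivalent to the cyclotomic $q$-Schur algebra.

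The ingredients have predecessors. When expanded, $z_1\otimes\cdots\otimes z_c$ is the coset sum in the proof of~\cite[Lemma 3.12]{BK}, so up to relabeling our embedding is theirs. What we add is its closed form on every basis vector and the splitting that follows from it. Pure tensors of this shape appear, for $Q=1$ and $n=2$, as eigenvectors for the coideal subalgebra in the work of Stroppel and Wojciechowski~\cite[Theorem 2.6]{SW}. The transposed map merges the letters $\pm\frac12$, and was suggested by the merging of particle types in exclusion processes (see Bufetov~\cite[Section 3]{Buf}). Finally, $g_d$ deforms the index $2^d$ of the symmetric group in the Weyl group of type B, so dividing by it is a form of Higman's averaging argument~\cite{Hig}; see Du~\cite{Du} for Hecke algebras of type A.

\medskip

\noindent\textbf{Setup.}
Throughout, $k$ is any field, $Q,q\in k^\times$ and $d\geq1$. The parameters are \emph{generic} if $k=\mathbb C$ and $Q^iq^j\neq1$ for all integers $(i,j)\neq(0,0)$. Statement numbers in our citations refer to the arXiv versions.

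\section{Hecke algebras and the tensor space}

We fix notation, following the conventions of~\cite{BK}, and make the one computation that the proof requires.

\subsection{The Hecke action}\label{subsec:action}

Let $V_n$ have basis $v_a$, where $a$ runs over the $n$ \emph{letters}
\[
\mathbb I_n=\{-\tfrac{n-1}{2},\,-\tfrac{n-3}{2},\,\ldots,\,\tfrac{n-1}{2}\}.
\]
The tensors $v_\ba=v_{a_1}\otimes\cdots\otimes v_{a_d}$, indexed by \emph{words} $\ba\in\mathbb I_n^d$, form a basis of $V_n\td$. Define
\begin{equation}\label{eq:RK}
\begin{aligned}
R(v_a\otimes v_b)&=\begin{cases}
v_b\otimes v_a & \text{if } a<b,\\
q\inv v_a\otimes v_b & \text{if } a=b,\\
v_b\otimes v_a+(q\inv-q)v_a\otimes v_b & \text{if } a>b,
\end{cases}\\
K(v_a)&=\begin{cases}
v_{-a} & \text{if } a>0,\\
Q\inv v_a & \text{if } a=0,\\
v_{-a}+(Q\inv-Q)v_a & \text{if } a<0.
\end{cases}
\end{aligned}
\end{equation}
The algebra $\cH$ has generators $T_0,\ldots,T_{d-1}$ and acts on $V_n\td$ from the right: $T_0$ applies $K$ to the first factor, and $T_i$ for $i>0$ applies $R$ to the factors $i,i+1$. We never use the relations of $\cH$. An $\cH$-map is simply a linear map that commutes with these $d$ operators.

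The operators preserve the multiset $\{|a_1|,\ldots,|a_d|\}$. Hence $V_n\td$ is the direct sum of its \emph{permutation modules}, each spanned by the $v_\ba$ with a given multiset of absolute values.

Give $V_n$ and $V_n\td$ the bilinear forms $(\ ,\ )$ for which the above bases are orthonormal, and write $f^*$ for the transpose of a linear map $f$. By~\eqref{eq:RK}, the matrices of $R$ and $K$ are symmetric. Therefore \emph{the transpose of an $\cH$-map $V_m\td\to V_n\td$ is an $\cH$-map}.

\subsection{The vectors $z_j$}

For $j\geq1$, define $z_j\in V_n$ by
\[
z_j=\begin{cases}
v_0 & \text{if $n$ is odd},\\
v_{1/2}+Q\inv q^{1-j}v_{-1/2} & \text{if $n$ is even}.
\end{cases}
\]

\begin{lem}\label{lem:z}
We have $K(z_1)=Q\inv z_1$ and $R(z_j\otimes z_{j+1})=q\inv z_j\otimes z_{j+1}$.
\end{lem}

\begin{proof}
For odd $n$ this is part of~\eqref{eq:RK}. For even $n$, write $v_\pm=v_{\pm1/2}$. Then
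\[
K(z_1)=v_-+Q\inv v_++(Q^{-2}-1)v_-=Q\inv z_1.
\]
The same calculation shows that $R(u)=q\inv u$ for $u=v_-\otimes v_++q\inv v_+\otimes v_-$. With $t=Q\inv q^{1-j}$ we have
\[
z_j\otimes z_{j+1}=v_+\otimes v_++t\,u+q\inv t^2\,v_-\otimes v_-,
\]
and $R$ multiplies each of the three terms by $q\inv$.
\end{proof}

\section{Polynomial functors and Schur algebras}

\subsection{Polynomial functors}

\begin{defn}[\cite{BK}]
Let $\mathcal C^B_d$ be the category whose objects are the $V_m$, $m\geq1$, and whose morphisms from $V_m$ to $V_l$ are the $\cH$-maps $V_m\td\to V_l\td$. A \emph{polynomial functor} of degree $d$ is a $k$-linear functor from $\mathcal C^B_d$ to finite dimensional vector spaces. These functors and their natural transformations form the category $\PBd$.
\end{defn}

The endomorphism algebra of the object $V_n$ is $\SB(n;d)$. So $F\mapsto F(V_n)$ defines an \emph{evaluation functor} from $\PBd$ to the category $\SB(n;d)$-mod of finite dimensional left modules.

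\subsection{The substitution maps}

\begin{prop}\label{prop:sub}
Let $n\geq2d$ and $m\geq 1$. Let $M\subseteq V_m\td$ be a permutation module whose words contain $c$ zeros, and let $e_M$ be the projection onto $M$ along the other permutation modules. There is an $\cH$-map $\iota_M:V_m\td\to V_n\td$ such that
\[
\iota_M^*\iota_M=N_M\,e_M,\qquad\text{where } N_M=(z_1,z_1)\cdots(z_c,z_c).
\]
\end{prop}

\begin{proof}
Let $b_1<\cdots<b_p$ be the nonzero absolute values in the words of $M$, and let $b'_1<\cdots<b'_p$ be the $p$ largest letters of $\mathbb I_n$. Since $p+c\leq d\leq n/2$, we have $b'_l\geq\frac{n+1}{2}-p\geq c+\frac12$. So all $b'_l$ are positive, and they exceed $\frac12$ if zeros occur.

For $v_\ba\in M$, define $\iota_M(v_\ba)$ by substituting in each tensor factor:
\[
v_{\pm b_l}\longmapsto v_{\pm b'_l},\qquad\qquad
\text{the $j$-th $v_0$ from the left}\longmapsto z_j.
\]
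Let $\iota_M$ vanish on the other permutation modules. To see that $\iota_M(v_\ba T_i)=\iota_M(v_\ba)T_i$, consider the one or two letters of $\ba$ on which $T_i$ acts.
\begin{enumerate}
\item \emph{None is zero.} The formulas~\eqref{eq:RK} depend only on order and on negation, and the relabeling $\pm b_l\mapsto\pm b'_l$ respects both.
\item \emph{All are zero.} They are replaced by $z_1$ if $i=0$, and by some $z_j\otimes z_{j+1}$ if $i>0$. By Lemma~\ref{lem:z}, $T_i$ multiplies $v_\ba$ and $\iota_M(v_\ba)$ by the same scalar.
\item \emph{One is zero and the other is $\pm b_l$.} Exchanging the two does not change the numbering of the zeros. Every letter occurring in $z_j$ lies strictly between $-b'_l$ and $b'_l$. By linearity, $R$ acts on $z_j\otimes v_{\pm b'_l}$ and $v_{\pm b'_l}\otimes z_j$ by the same formulas as on $v_0\otimes v_{\pm b_l}$ and $v_{\pm b_l}\otimes v_0$.
\end{enumerate}
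Thus $\iota_M$ is an $\cH$-map.

Two distinct words of $M$ differ in some position, and the two vectors substituted in that position are orthogonal. So the pure tensors $\iota_M(v_\ba)$, $v_\ba\in M$, are pairwise orthogonal. Each pairs with itself to $N_M$. This is the equation $\iota_M^*\iota_M=N_Me_M$.
\end{proof}

\begin{ex}
For $d=4$ and $n=8$, the substitution sends $v_0\otimes v_{-5}\otimes v_0\otimes v_2$ to $z_1\otimes v_{-7/2}\otimes z_2\otimes v_{5/2}$. Here $N_M=(1+Q^{-2})(1+Q^{-2}q^{-2})$.
\end{ex}

\subsection{Representability}

\begin{thm}\label{thm:main}
Let $n\geq2d$. If $n$ is even, assume that $g_d\neq0$. Then evaluation at $V_n$ is an equivalence $\PBd\to\SB(n;d)\text{\rm-mod}$.
\end{thm}

\begin{proof}
The scalar $N_M$ is $1$ for odd $n$, and it is the product of the first $c$ factors of $g_d$ for even $n$. So we may form the $\cH$-maps $\pi_M=N_M\inv\iota_M^*$. Summing over the permutation modules of $V_m\td$, Proposition~\ref{prop:sub} gives
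\begin{equation}\label{eq:identity}
\sum_M\pi_M\iota_M=\id_{V_m\td}.
\end{equation}

What remains is the usual Morita argument, which we write out. Put $S=\SB(n;d)$. An $S$-module $L$ gives a polynomial functor
\[
\widetilde L(V_m)=\Hom_\cH(V_n\td,V_m\td)\otimes_SL,
\]
and $\widetilde L(V_n)=S\otimes_SL\cong L$ naturally in $L$. Conversely, for $F\in\PBd$ the map
\[
\Hom_\cH(V_n\td,V_m\td)\otimes_SF(V_n)\longrightarrow F(V_m),\qquad f\otimes x\longmapsto F(f)x,
\]
is natural in $V_m$ and in $F$. Its inverse is $y\mapsto\sum_M\pi_M\otimes F(\iota_M)y$. Indeed, by~\eqref{eq:identity} and because $\iota_Mf\in S$,
\[
\sum_MF(\pi_M\iota_M)y=y,\qquad
\sum_M\pi_M\otimes F(\iota_Mf)x=\sum_M\pi_M\iota_Mf\otimes x=f\otimes x.
\]
Hence $L\mapsto\widetilde L$ is quasi-inverse to evaluation.
\end{proof}

We obtain Theorems 3.10 and 3.14 of~\cite{BK}, together with Corollaries 3.11 and 3.15 there.

\begin{cor}
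Let $n\geq2d$, and suppose that $n$ is odd or that $Q,q$ are generic. Then $\PBd$ is equivalent to $\SB(n;d)\text{\rm-mod}$. In particular, the algebras $\SB(n;d)$ for all such $n$ are Morita equivalent.
\end{cor}

\begin{proof}
If $1+Q^{-2}q^{2-2j}=0$, then $Q^4q^{4j-4}=1$. So $g_d\neq0$ for generic parameters.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also covers even $n$ in cases where the reduction to type A is unavailable. For example, let $d\geq2$ and $Q^2=-q^2$, with $q$ not a root of unity. Then $f_d=0$, whereas $g_d=\prod_{j=1}^d(1-q^{-2j})\neq0$.
\end{rem}

\section{Failure of representability}\label{sec:converse}

In this section we show that both hypotheses of Theorem~\ref{thm:main} are necessary. When one of them fails, we exhibit a nonzero functor that vanishes on $V_n$.

Put $q_0=Q$ and $q_i=q$ for $i>0$. Let $s_0$ negate the first letter of a word, and let $s_i$ for $i>0$ exchange the letters in positions $i,i+1$. With the convention $a_0=0$, the formulas~\eqref{eq:RK} say for $0\leq i<d$ that $v_\ba T_i=q_i\inv v_\ba$ if $a_i=a_{i+1}$, and that
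\begin{equation}\label{eq:block}
v_\ba T_i=v_{s_i\ba},\qquad v_{s_i\ba}T_i=v_\ba+(q_i\inv-q_i)v_{s_i\ba}\qquad\text{if } a_i<a_{i+1}.
\end{equation}
The kernel and the image of $T_i-q_i\inv$ are preserved by $\cH$-maps, so they are subfunctors of $V_m\mapsto V_m\td$.

\subsection{The case $n<2d$}

\begin{lem}\label{lem:small}
The polynomial functor $E(V_m)=V_m\td/\sum_i\ker(T_i-q_i\inv)$ is nonzero, and $E(V_n)=0$ for $n<2d$.
\end{lem}

\begin{proof}
On the plane in~\eqref{eq:block}, the kernel of $T_i-q_i\inv$ is spanned by $q_iv_\ba+v_{s_i\ba}$. So $E(V_m)$ is defined by the relations
\[
v_\ba=0\quad\text{if } a_i=a_{i+1},\qquad\qquad v_{s_i\ba}=-q_iv_\ba\quad\text{if } a_i<a_{i+1}.
\]
The $s_i$ bring any word to the form $0\leq a_1\leq\cdots\leq a_d$. Hence $E(V_m)$ is spanned by the $v_\ba$ with $0<a_1<\cdots<a_d$, and there are none if $m<2d$.

For $m=2d$, define a linear form on $V_m\td$ as follows. It sends $v_\ba$ to $0$ if two of the $|a_j|$ coincide, and otherwise to
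\[
(-Q)^{\#\{j\,:\,a_j<0\}}\,(-q)^{\#\{h<j\,:\,a_h>a_j\}+\#\{h<j\,:\,a_h+a_j<0\}}.
\]
Suppose that $a_i<a_{i+1}$. If $i>0$, then $s_i$ raises the second count by one and fixes the other two. If $i=0$, it raises the first count by one and interchanges the conditions $a_1>a_j$ and $a_1+a_j<0$. So this nonzero linear form respects the relations, and $E(V_{2d})\neq0$.
\end{proof}

\subsection{The case of even $n$ with $g_d=0$}

We use the divided and symmetric powers of~\cite[Section 6]{BK},
\[
\Gamma^d_+V_m=\bigcap_i\ker(T_i-q_i\inv),\qquad S^d_+V_m=V_m\td\Big/\sum_i\im(T_i-q_i\inv).
\]
The next lemma extends the example $d=1$, $Q^2=-1$ of~\cite[Remark 3.16]{BK}.

\begin{lem}\label{lem:even}
The image $G$ of the natural map $\Gamma^d_+\to S^d_+$ is nonzero. If $n$ is even and $g_d=0$, then $G(V_n)=0$.
\end{lem}

\begin{proof}
Each $T_i$ acts on $V_1\td$ by $q_i\inv$, so $G(V_1)=k$. Since the $T_i$ are symmetric, $\sum_i\im(T_i-q_i\inv)$ is the orthogonal complement of $\Gamma^d_+V_n$ in $V_n\td$. We must therefore show that $(x,y)=0$ for all $x=\sum x_\ba v_\ba$ and $y=\sum y_\ba v_\ba$ in $\Gamma^d_+V_n$.

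If $a_i<a_{i+1}$, then~\eqref{eq:block} gives
\[
x_{s_i\ba}=(x,v_\ba T_i)=(xT_i,v_\ba)=q_i\inv x_\ba,
\]
and likewise for $y$. For $J\subseteq\{1,\ldots,d\}$, let $\beta(J)$ be the sum of $x_\ba y_\ba$ over the words whose negative letters occupy exactly the positions in $J$. As $n$ is even, the remaining letters are positive. Applying $s_0$, we see that adjoining $1$ to $J$ multiplies $\beta(J)$ by $Q^{-2}$. Applying $s_i$, we see that replacing $i\in J$ by $i+1\notin J$ multiplies it by $q^{-2}$. Build $J$ from the empty set by these moves, largest element first. This gives $\beta(J)=\beta(\varnothing)\prod_{j\in J}Q^{-2}q^{2-2j}$, and so
\[
(x,y)=\sum_J\beta(J)=g_d\,\beta(\varnothing)=0.\qedhere
\]
\end{proof}

\subsection{The exact range}

\begin{thm}
The categories $\PBd$ and $\SB(n;d)\text{\rm-mod}$ are equivalent if and only if $n\geq2d$ and either $n$ is odd or $g_d\neq0$.
\end{thm}

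\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Applied to $V_{2d+1}$, that theorem also shows that $\PBd$ has finitely many simple objects up to isomorphism, and that all its objects have finite length.

For every $n$, evaluation at $V_n$ is exact and $\widetilde L(V_n)\cong L$. Hence every simple $\SB(n;d)$-module $L$ is the value of a simple functor, namely of a composition factor of $\widetilde L$. If the stated condition fails, then by Lemma~\ref{lem:small} or Lemma~\ref{lem:even} some simple functor has value zero. In that case $\SB(n;d)$-mod has strictly fewer simple objects than $\PBd$.
\end{proof}

\end{document}
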